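\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\PD}{\check{\mathbb P}}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Degree bounds for the lifting problem in $\PP^4$]{Degree bounds for the lifting problem for surfaces of $\PP^4$ in positive characteristic}
\author{Claude}
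\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^4$ be an integral surface of degree $d$ over an algebraically closed field of characteristic $p>0$. Assume that its general hyperplane section lies on a surface of degree $s\ge 3$, while $X$ lies on no hypersurface of degree $s$. We prove that the characteristic zero bound $d\le s^2-s+2$ can fail only if the corresponding sporadic zero has order $q-1$, where $q>1$ is a power of $p$ and $q+2\le s\le 2q+1$. This gives the exact maximum of $d$ whenever $2p^r+1\le s\le p^{r+1}+1$ for some $r\ge0$, and for $s=2q+1$ we describe the extremal surfaces. For all $s\ge 3$ and all $p$ we prove that $d\le s^2-(s-1)/11$. The previous general bound was $s^2$, and the linear term that we gain has the right order of magnitude.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Let $X\subset\PP^4$ be an integral surface of degree $d$ and let $Y=X\cap H$ be its general hyperplane section. The lifting problem asks how large $d$ can be if $h^0\sI_Y(s)\neq0$ and $h^0\sI_X(s)=0$.

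For curves in $\PP^3$ the question goes back to Laudal \cite{L} and to Gruson and Peskine \cite{GP}, and it was treated in positive characteristic by Bonacini \cite{B1}. For surfaces in characteristic $0$ the sharp bound is $d\le s^2-s+2$, by work of Mezzetti and Raspanti \cite{MeR,Me1}, and the extremal surfaces are described in \cite{Me}. Surfaces in characteristic $p$ were studied by Bonacini in \cite{B}. A surface of degree $s$ containing $Y$ gives an element of $H^1\sI_X(s-1)$ killed by the equation of $H$, called a sporadic zero. Its order $m$ is the largest power of that equation by which it is divisible. The bounds of \cite[Theorems 3 and 4]{B} are $d\le s^2-s+2$ for $p\ge s$ and, for $p<s$,
\[
d\le s^2-s+p^n+1\ \text{ if } s\ge 2m+3,\qquad d\le s^2\ \text{ if } s\le 2m+2,
\]
where $p^n\le m+1<p^{n+1}$.

Put $q=m+1$. In Theorem~\ref{T:main} we prove the following, with no assumption relating $p$ and $s$:
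\begin{enumerate}
\item $d\le s^2-s+2$, unless $q>1$ is a power of $p$ and $q+2\le s\le 2q+1$;
\item for such $q$ and $s=2q+1$ we have $d\le s^2-q$, and the surfaces of degree $s^2-q$ have an explicit resolution;
\item for such $q$ and $q+2\le s\le 2q$ we have $d\le s^2-\max\{s-q-1,\,q/10\}$.
\end{enumerate}
The inequality in (2) is the one of \cite{B}. So the term $p^n$ is needed only for $s=2m+3$, while the bound $s^2$ is never attained for $s\ge3$. The schemes of degree $s^2$ constructed in \cite[Example~1]{B} for $s=2p^r$, $r\ge1$, are in fact not reduced (Remark~\ref{R:nonred}). In Corollary~\ref{C:exact} we find the maximum of $d$ for $2p^r+1\le s\le p^{r+1}+1$. In Corollary~\ref{C:unif} we show that $d\le s^2-(s-1)/11$ for all $s\ge3$; by Example~\ref{ex}, the constant $1/11$ cannot be raised above $1/2$ in any characteristic. We do not claim that (3) is sharp. It remains open whether any surface with $q+2\le s\le 2q$ has degree greater than $s^2-s+2$.

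The proof begins with Theorem~\ref{T:struct}: if $d>s^2-s+2$, the surfaces containing the hyperplane sections of $X$ all come from a single section of a Frobenius pull-back of the tangent bundle of $\PP^4$. For $s>2q$ we apply Bogomolov's inequality to a reflexive sheaf of rank $3$. This follows \cite{GP} and \cite{B}, but our sheaf is defined on $\PP^4$ rather than on $H$, which restricts its subsheaves much more. For $s\le 2q$ that inequality gives nothing, and we study instead a family of lines determined by the section.

\section{Points on two plane curves}

We need only one fact about the postulation of points in the plane.

\begin{lemma}\label{L:CB}
Let $g_1,g_2$ be coprime forms of degree $s$ on $\PP^2$ and let $Z$ be a subscheme of degree $s^2-e$ of their complete intersection. Then every form of degree $n\le 2s-e-2$ vanishing on $Z$ belongs to $(g_1,g_2)$.
\end{lemma}
\begin{proof}
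Let $Z'$ be the residual scheme, of degree $e$. By the Cayley--Bacharach theorem \cite{DGO}, the part of degree $n$ of $I_Z/(g_1,g_2)$ has dimension $h^1\sI_{Z'}(2s-3-n)$. This is zero, because $2s-3-n\ge e-1$.
\end{proof}

\section{Frobenius morphism and the surfaces containing $Y$}

From now on $X\subset\PP^4$ is an integral surface of degree $d$, $H$ is a general hyperplane and $K\subset H$ is a general plane, unless stated otherwise. By Bertini's theorem $Y=X\cap H$ is integral and $Z=X\cap K$ is reduced. The ideal sheaves $\sI_Y$ and $\sI_Z$ are taken in $H$ and in $K$. We use the terminology of \cite{B}.

\begin{definition}
A \emph{sporadic zero} of degree $s$ is a nonzero element $\alpha$ of the kernel of $H\colon H^1\sI_X(s-1)\to H^1\sI_X(s)$. Its \emph{order} is the largest $m$ such that $\alpha\in H^m\cdot H^1\sI_X(s-m-1)$.
\end{definition}

If $h^0\sI_X(s)=0$, this kernel is isomorphic to $H^0\sI_Y(s)$.

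Let $F$ be the absolute Frobenius morphism and let $q=p^r$, with $r\ge0$. We write $x^{(q)}=(x_0^q,\dots,x_4^q)$, and $W^{(q)}$ for the image of a subset $W\subset\PP^4$ under $x\mapsto x^{(q)}$. We set $\sG={F^r}^*(\Omega_{\PP^4}(1))$, so that we have the exact sequence
\begin{equation}\label{eq:euler}
0\to\sO(-q)\xrightarrow{\ x^{(q)}\ }\sO^{\oplus5}\to\sG^\vee\to0 .
\end{equation}
Thus $c_1(\sG)=-q$, $c_2(\sG)=q^2$ and $H^1\sG^\vee(j)=0$ for all $j$. The sections of $\sG(j)$ are the syzygies of $x_0^q,\dots,x_4^q$ with coefficients of degree $j$. Hence $H^0\sG(j)=0$ for $j<q$, and $\sG(q)$ is globally generated.

Let $M\subset\PD^4\times\PP^4$ be the incidence variety $\sum t_ix_i=0$. Every effective divisor of $M$ is cut out by a bihomogeneous form $P(t,x)$. If $H$ has coefficients $t$, we denote by $P_H$ the restriction of $P(t,\cdot)$ to $H$.

\begin{lemma}\label{L:glue}
Let $P$ have degree $n\ge2$ in $x$, and suppose that $h^0\sI_X(n)=0$. Let $\Sigma_1,\Sigma_2\subset\PD^4$ be irreducible surfaces. Suppose that, for $H$ in a dense open subset $\Sigma_i^\circ$ of each of them, $X\cap H$ is an integral curve spanning $H$ and $P_H$ defines an integral surface $R_H$ containing it. Then for general $(H_1,H_2)\in\Sigma_1\times\Sigma_2$ the restrictions of $P_{H_1}$ and $P_{H_2}$ to $H_1\cap H_2$ are linearly independent.
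\end{lemma}
\begin{proof}
Otherwise they are dependent for all pairs with $H_1\ne H_2$. Since the surfaces $R_H$ contain no plane, we get $R_{H_1}\cap H_2\subset R_{H_2}$ for all $H_i\in\Sigma_i^\circ$. Let $U$ be the union of the surfaces $R_{H_1}$ for $H_1\in\Sigma_1^\circ$. It is constructible, and its closure $W$ is irreducible, has dimension at least $3$ and contains $X$. Since $U\cap H_2\subset R_{H_2}$ for all $H_2\in\Sigma_2^\circ$, the set $U$ is not dense in $\PP^4$. So $W$ is a hypersurface.

The hyperplanes containing a given surface form at most a pencil. Hence a general $H_2\in\Sigma_2$ meets $W\setminus U$ and the singular locus of $W$ in dimension at most $1$. In particular $W\cap H_2$ is supported on $R_{H_2}$. If it were not generically reduced, the pairs $(y,H_2)$ such that $H_2$ is tangent to $W$ at the smooth point $y$ would form a family of dimension $4$. This is impossible, because $y$ determines $H_2$. So $\deg W=n$, a contradiction.
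\end{proof}

In the rest of this section and in the next two we assume that
\begin{equation}\label{eq:hyp}
h^0\sI_X(s)=0,\qquad h^0\sI_Y(s)\ne0,\qquad d\ge s^2-s+3,
\end{equation}
and we put $e=s^2-d$.

\begin{theorem}\label{T:struct}
We have $0\le e\le s-3$, $h^0\sI_Y(s-1)=0$ and $h^0\sI_Y(s)=1$. Moreover there exist $q=p^r<s$, a vector $f=(f_0,\dots,f_4)$ of forms of degree $s$ and a section $\lambda\in H^0\sO_X(s-q)$ with the following properties.
\begin{enumerate}
\item For general $H=\{\sum t_ix_i=0\}$, the surface $R_H\subset H$ of degree $s$ containing $Y$ is integral and has equation $\sum t_i^qf_i=0$.
\item $f_i|_X=\lambda x_i^q$ for all $i$.
\item The minors $m_{ij}=x_i^qf_j-x_j^qf_i$ have no common factor.
\item In coordinates such that $K=\{x_3=x_4=0\}$, the forms $g_1=f_3|_K$ and $g_2=f_4|_K$ are coprime and span $H^0\sI_Z(s)$. Their complete intersection is reduced at the points of $Z$.
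\item $\lambda|_Y$ is not the restriction of a form.
\item The sporadic zeros of degree $s$ have order $q-1$.
\end{enumerate}
\end{theorem}

Under a change of coordinates $f$ transforms like $x^{(q)}$. We are also free to subtract a form $\lambda_0$ from $\lambda$ and $\lambda_0x^{(q)}$ from $f$.

\begin{proof}
Since $X$ is nondegenerate and $H^1\sI_X=0$, the curve $Y$ spans $H$. So the least degree $n\le s$ of a surface containing $Y$ is at least $2$, and any such surface of degree $n$ is integral. Choose one over the generic point of $\PD^4$. Its closure is an integral divisor $V\subset M$, cut out by a form $P$. Apply Lemma~\ref{L:glue} to two general planes of $\PD^4$. It shows that $Z$ lies on two distinct curves of degree $n$, which are integral by Bertini's theorem. Thus $(s-1)^2<d\le n^2$, so $n=s$ and $0\le e\le s-3$. By Lemma~\ref{L:CB} we get $h^0\sI_Z(s)=2$.

The map $H^0\sI_Y(s)\to H^0\sI_Z(s)$ is injective. Suppose that $h^0\sI_Y(s)=2$, and take bihomogeneous forms $P',P''$ giving a basis for general $H$. Fix a general point $y$. For general $H\ni y$ the form $P'(t,y)P''-P''(t,y)P'$ defines the surface of degree $s$ through $Y$ and $y$. For two general hyperplanes through $y$, these surfaces cut the same curve on the common plane, namely the only curve of degree $s$ through $Z$ and $y$. This contradicts Lemma~\ref{L:glue}, applied to two general nets of hyperplanes through $y$. So $h^0\sI_Y(s)=1$.

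The divisor $V$ dominates $\PP^4$, for otherwise it would be the inverse image of a hypersurface of degree $s$ containing $X$. We claim that its fibre $V_x\subset\PD^4$ over a general point $x$ is supported on a plane. The forms $P_H|_K$ with $H\supset K$ span a space of dimension at most $2$ for a general plane $K$, and hence for every plane $K$. Let $\Sigma_1,\Sigma_2$ be components of $V_x$, possibly equal. Since $V$ is irreducible, they satisfy the hypotheses of Lemma~\ref{L:glue}. So, for general $H_i\in\Sigma_i$ and $K=H_1\cap H_2$, that space is spanned by $P_{H_1}|_K$ and $P_{H_2}|_K$. Both vanish at $x$, so the line joining $H_1$ and $H_2$ lies in $V_x$. The surface $V_x$ therefore contains the join of $\Sigma_1$ and $\Sigma_2$, which proves the claim.

On the generic fibre of $M\to\PP^4$ the form $P$ is then, up to a scalar, a power $l^{qb}$ of a linear form $l$ defined over $\overline{k(\PP^4)}$, where $q=p^r$ and $p\nmid b$. Normalize one coefficient of $l$ to be $1$. Expanding $(l^q)^b$, we see that $l^q$ is defined over $k(\PP^4)$. As $V$ is integral, $b=1$. Now $P$ is a section of $\operatorname{Sym}^q(\mathscr T_{\PP^4}(-1))(s)$, and it lies in the subbundle $\sG^\vee(s)$ of $q$-th powers at the generic point, hence everywhere. By \eqref{eq:euler} the resulting section $\sigma\in H^0\sG^\vee(s)$ lifts to a vector $f$, and $P=\sum t_i^qf_i$ on $M$. This is (1). The section $\sigma$ vanishes on $X$, which gives (2). It does not vanish on a divisor, because $V$ is integral and dominates $\PP^4$; this gives (3).

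The first part of (4) has been proved. The pairs $(x,K)$ with $x\in X\cap K$ form an irreducible variety, so the complete intersection has the same length at all points of $Z$. This length is $1$, since $2d>s^2$.

If (5) failed, we could assume that $\lambda|_Y=0$. Then all the $f_i|_H$ would lie in $H^0\sI_Y(s)$, so $g_1$ and $g_2$ would be proportional. This proves (5). In particular $s-q>0$.

On $X$ we have $\sum t_i^qf_i=H^q\lambda$. So, up to a scalar, the sporadic zero is $H^{q-1}\bar\lambda$, where $\bar\lambda\in H^1\sI_X(s-q)$ is the class of $\lambda$. Suppose that it equals $H^q\beta$. The maps $H\colon H^1\sI_X(j-1)\to H^1\sI_X(j)$ are injective for $j<s$, so $\bar\lambda=H\beta$. Then $\bar\lambda$ maps to zero in $H^1\sI_Y(s-q)$, against (5). This proves (6).
\end{proof}

We keep the notation $q$, $f$, $\lambda$, $\sigma$, and we denote by $E$ the zero scheme of $\sigma$, which is defined by the minors $m_{ij}$. It has dimension $2$ and contains $X$. By (4) it coincides with $X$ near a general point of $X$.

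\section{A reflexive sheaf on $\PP^4$}

In this section we deal with the case $s>2q$. We use Bogomolov's inequality: a slope semistable torsion free sheaf of rank $n$ on $\PP^4$ satisfies $2nc_2\ge(n-1)c_1^2$. It holds in characteristic $p$ because such a sheaf is strongly semistable; see \cite[Theorem 2.1]{MR} and \cite[Theorem 3.2]{La}.

The section $\sigma$ gives an exact sequence
\begin{equation}\label{eq:N}
0\to\sN\to\sG\to\sI_E(s)\to0,
\end{equation}
where $\sN$ is reflexive of rank $3$. Setting $e'=s^2-\deg E\le e$, we have
\[
c_1(\sN)=-q-s,\qquad c_2(\sN)=q^2+qs+e'.
\]

\begin{lemma}\label{L:sub}
Let $\sF\subset\sN$ be a saturated subsheaf of rank $2$ with $c_1(\sF)=-q-c$ and $c\le s-q$. Then $3c\ge2q$ and $c_2(\sF)\ge q\max\{q,c\}$.
\end{lemma}
\begin{proof}
Let $\sE=\sG/\sF$. Then $\sE^\vee$ is a saturated subsheaf of $\sG^\vee$ with $c_1=-c$, and $\sigma\in H^0\sE^\vee(s)$. Its determinant is a nonzero decomposable section of $(\bigwedge^2\sG^\vee)(c)$. The kernel of $\bigwedge^2\sO^{\oplus5}\to\bigwedge^2\sG^\vee$ is $\sG^\vee(-q)$, so this section lifts to an alternating $5\times5$ matrix $\omega$ of forms of degree $c$.

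Let $\Pf(\omega)$ be the vector of signed $4\times4$ Pfaffians of $\omega$. Since $\omega$ is decomposable modulo $x^{(q)}$, we have $\sum\Pf(\omega)_i\,x_i^q=0$. Hence $\Pf(\omega)=\theta x^{(q)}$ for an alternating matrix $\theta$ of forms of degree $2c-q$. From $\omega\Pf(\omega)=0$ we see that the rows of $\omega\theta$ are syzygies of the $x_i^q$ with coefficients of degree $3c-q$.

Suppose that $3c<2q$. Then $\omega\theta=0$. If $\omega$ had rank $4$, the alternating matrix $\theta$ would have rank at most $1$, so $\theta=0$ and $\Pf(\omega)=0$, which is absurd. So $\omega$ has rank $2$ and defines a saturated subsheaf $\mathscr K\subset\sO^{\oplus5}$ of rank $2$ with $c_1(\mathscr K)\ge-c$. The induced map $\mathscr K\to\sE^\vee$ is injective. Comparing first Chern classes, we see that it is an isomorphism in codimension $1$, hence an isomorphism, as both sheaves are reflexive. So we may choose the lift $f$ of $\sigma$ in such a way that $\omega\wedge f=0$. On $X$ this gives $\lambda\,\omega\wedge x^{(q)}=0$. But $\omega\wedge x^{(q)}$ is nonzero of degree $c+q\le s$, so it does not vanish on $X$. Hence $\lambda=0$, against Theorem~\ref{T:struct}(5). Therefore $3c\ge2q$.

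Next we restrict to the general plane $K$, on which $\sF$ is locally free. Let $\sG_K={F^r}^*(\Omega_K(1))$. At a general point, the kernel of $\sG|_K\to\sG_K$ is a general $2$-dimensional subspace of the fibre of $\sG$. So $\sF|_K\to\sG_K$ is injective, with determinant of degree $c$. Let $b\le c/2$ be the degree of the largest divisor on which this map vanishes. We obtain an injective map $\sG_K^\vee\to\sF^\vee(-b)|_K$ that vanishes on no curve. The bundle $\sG_K^\vee$ is a quotient of $\sO_K^{\oplus3}$, and a general constant section has a zero of length $q^2$. Its image in $\sF^\vee(-b)|_K$ has finitely many zeros, so
\[
q^2\le c_2(\sF^\vee(-b))=c_2(\sF)-b(q+c-b)\le c_2(\sF).
\]

Finally, if $\sF$ is semistable, then $c_2(\sF)\ge(q+c)^2/4\ge qc$. Otherwise $\sF$ has a saturated subsheaf $\sO(-j)$ with $q\le j<(q+c)/2$, and $c_2(\sF)\ge j(q+c-j)\ge qc$.
\end{proof}

\begin{proposition}\label{P:large}
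We have $s\le2q+1$. If $s=2q+1$, then $e\ge q$, and if moreover $e=q$ there is an exact sequence
\begin{equation}\label{eq:res}
0\to\sO(-q)^{\oplus2}\oplus\sO(-q-1)\to\sG\to\sI_X(2q+1)\to0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $s>2q$. Suppose first that no subsheaf of rank $2$ has slope greater than that of $\sN$. If $\sN$ is semistable, Bogomolov's inequality gives
\[
e'\ge\frac{(s+q)(s-2q)}3>q(s-2q).
\]
If it is not, it has a saturated subsheaf $\sO(-j)$ with $q\le j<(q+s)/3$, and the quotient is semistable by our assumption. Then
\[
c_2(\sN)\ge j(q+s-j)+\frac{(q+s-j)^2}4\ge qs+\frac{s^2}4,
\]
because the middle term is increasing for $j\le(q+s)/3$. So again $e'\ge s^2/4-q^2>q(s-2q)$.

Suppose now that $\sN$ has a saturated subsheaf $\sF$ of rank $2$ and greater slope. Then $c_1(\sF)=-q-c$ with $c<(2s-q)/3<s-q$, and $\sN/\sF\cong\sI_T(c-s)$ with $\operatorname{codim}T\ge2$. It follows that
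\begin{equation}\label{eq:eprime}
e'\ge c_2(\sF)-q^2+c(s-q-c),
\end{equation}
with equality only if $\operatorname{codim}T\ge3$. We apply Lemma~\ref{L:sub}. If $c\ge q$, we get
\[
e'\ge c(s-c)-q^2\ge q(s-2q).
\]
If $c<q$, then $3c\ge2q$ forces $c\ge2$ and $q\ge3$. Also $s-q-c\ge2$, so
\[
e'\ge c(s-q-c)\ge2(s-q-2).
\]

For $s\ge2q+2$ both $q(s-2q)$ and $2(s-q-2)$ are at least $s-2$, which contradicts $e\le s-3$. So $s=2q+1$. These two numbers are then $q$ and $2q-2$, and the second occurs only for $q\ge3$. Hence $e\ge e'\ge q$.

If $e=q$, the discussion above shows that $\sF$ exists, that $c=q$ and $c_2(\sF)=q^2$, and that $\operatorname{codim}T\ge3$. The bundle $\sF(q)|_K$ has $c_1=c_2=0$, and $H^0\sF(q-1)|_K=0$ because $\sF|_K\subset\sG_K$. By Riemann--Roch $\sF(q)|_K$ has a section, which can have no zeros, so it is trivial. A reflexive sheaf on $\PP^n$, $n\ge3$, which is trivial on a general hyperplane is trivial: its $H^1$ vanishes in very negative twists, hence in all twists, so a trivialization lifts. Thus $\sF\cong\sO(-q)^{\oplus2}$. Since $\operatorname{codim}T\ge3$, the extension $\sN$ of $\sI_T(-q-1)$ by $\sF$ splits, and $T=\emptyset$ because $\sN$ is reflexive. By \eqref{eq:N} the scheme $E$ is Cohen--Macaulay of pure dimension $2$. It has degree $d$, so $E=X$.
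\end{proof}

\section{A family of lines}

In this section we assume \eqref{eq:hyp} and $s\le2q$. We put $a=s-q$, so $1\le a\le q$. Since $s\ge3$, we have $q\ge2$.

For $x\notin E$ let $\ell_x$ be the line joining $x^{(q)}$ and $f(x)$. This defines a rational map $\Phi$ from $\PP^4$ to the Grassmannian of lines. For $x\notin E$ we have
\[
x\in R_H\iff\ell_x\subset H^{(q)}.
\]
Consider a smooth projective variety mapping to $\PP^4$, not into $E$, on which $\Phi$ becomes a morphism. On it we denote by $h$ the hyperplane class, by $\sS\subset\sO^{\oplus5}$ the pull-back of the universal subbundle, and by $D=-c_1(\sS)$ the Pl\"ucker class. Thus $(s+q)h-D$ is the class of the fixed divisor of the minors $m_{ij}$. With $L=D-qh$ we have
\[
0\to\sO(-qh)\xrightarrow{\ x^{(q)}\ }\sS\to\sO(-L)\to0,\qquad c_2(\sS)=qhL .
\]

Let $\tilde R$ be a desingularization of $R=R_H$ on which $\Phi$ is a morphism, and put $\varepsilon=hL$ on $\tilde R$. The fixed divisor contains the strict transform of $Y$, so $\varepsilon\le e$. The bundle $\sS^\vee$ is generated by the linear forms on $H^{(q)}$, and $c_2(\sS^\vee)=q\varepsilon$. Hence $\varepsilon\ge0$, and $\varepsilon>0$ if and only if the general plane $K^{(q)}\subset H^{(q)}$ contains a line of $\Phi(\tilde R)$. We treat the two cases separately.

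\begin{proposition}\label{P:ruled}
If $\varepsilon=0$, then $e\ge a-1$ and $e\ge(q-1)/2$.
\end{proposition}
\begin{proof}
The lines $\ell_x$, $x\in R$, have no common point. Indeed, suppose that $H=\{x_4=0\}$ and that they all pass through $v=(0:0:0:1:0)$. Then the quotients $f_i/x_i^q$, $i\le2$, glue to a section of $\sO_R(a)$ on $R\setminus\{v\}$. Since $R$ is a surface in $\PP^3$, this section is the restriction of a form. On $Y$ it equals $\lambda$, against Theorem~\ref{T:struct}(5).

Since $\varepsilon=0$, the pencils of planes through these lines do not fill the dual space of $H^{(q)}$. If $\Phi(\tilde R)$ were a surface, they would fill a surface containing a $2$-dimensional family of lines, that is, a plane. Then the $\ell_x$ would have a common point. So $\Phi(\tilde R)$ is a curve.

Let $\Lambda_x\ni x$ be the line with $\Lambda_x^{(q)}=\ell_x$. These lines form a curve in the Grassmannian and sweep out $R$; we call the lines of this curve rulings. The $\PP^1$-bundle over its normalization maps onto $R$. The map is generically injective, with inverse $x\mapsto(x,\Lambda_x)$. It is also separable, because a nonzero first order deformation of a line moves its general point off the line. So we may take this $\PP^1$-bundle as $\tilde R$.

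If $\Lambda$ is a general ruling, then $h^2=s$ and $D\equiv qs\Lambda$ on $\tilde R$. The fixed divisor is
\[
Y'+E'\equiv(s+q)h-qs\Lambda,
\]
where $Y'$ is the strict transform of $Y$. By Theorem~\ref{T:struct}(4), $R$ is smooth at the general point of $Y$ and $Y'$ is not a component of $E'$. We have $hY'=d$ and $hE'=e$. Put $n=Y'\Lambda\le s+q$. A general ruling avoids any given finite set, so $n$ is the length of $Y\cap\Lambda$.

\emph{Step 1: $e\ge2s-1-n$.} The rulings are neither coplanar nor concurrent, so only finitely many of them meet $\Lambda$. Hence a general plane $K'\subset H$ through $\Lambda$ contains no other ruling. Its pull-back to $\tilde R$ is the sum of $\Lambda$ and a section through a general point. So $R\cap K'=\Lambda\cup C'$, with $C'$ integral of degree $s-1$.

Take $H=\{x_4=0\}$ and $K'=\{x_3=x_4=0\}$. The form $f_3|_{K'}$ vanishes on $\Lambda$, and it vanishes on the scheme $Y\cap K'$ by Theorem~\ref{T:struct}(2). It does not vanish on $C'$, since $\Lambda_x\not\subset K'$ for general $x\in C'$. So the residual scheme of $Y\cap K'$ with respect to $\Lambda$ lies on two coprime curves of degree $s-1$, and $d\le n+(s-1)^2$. This is the claim. It gives $e\ge a-1$ and, as $e\le s-3$, also $n>q$.

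\emph{Step 2: $q$ divides $n$.} Let $y$ be a general point of $X$. Take affine coordinates $z_1,\dots,z_4$ centred at $y$, with $x_0=1$. In this chart $\sigma=(\sigma_1,\dots,\sigma_4)$, where $\sigma_i=f_i-f_0z_i^q$, and the $\sigma_i$ generate the ideal of $X$ at $y$. So $\sigma=y_1w_1+y_2w_2$, where $y_1,y_2$ are local equations of $X$ and the vectors $w_1(y),w_2(y)$ are independent.

A general hyperplane through $y$ contains a ruling of its surface $R_H$ passing through $y$, and this line is not contained in $X$. We get infinitely many such lines. If $v$ is the direction of one of them, then along it $\sigma$ is a multiple of $v^{(q)}$. Looking at the term of lowest order, we find $v^{(q)}\in\langle w_1(y),w_2(y)\rangle$. Thus all these lines lie in one plane, say $z_3=z_4=0$. On this plane we must have $\sigma_3=\sigma_4=0$ and $z_2^q\sigma_1=z_1^q\sigma_2$. So $z_i^q$ divides $\sigma_i$ there, and each of the lines meets $X$ at $y$ with multiplicity at least $q$.

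Therefore $Y'$ meets the ruling through its general point with multiplicity at least $q$. This multiplicity is the inseparable degree of $Y'$ over the base curve. It is a power of $p$ dividing $n$, and so $q$ divides $n$.

\emph{Step 3.} If $a=q$, then $e\ge q-1$ by Step 1. If $a<q$, then $q<n<3q$, so $n=2q$ and $E'\Lambda=a$. On $\tilde R$ we compute
\[
0\le Y'E'=2qe+ad-2qas=(2q-a)e-as(q-a).
\]
Hence $e\ge a(q-a)/2\ge(q-1)/2$.
\end{proof}

\begin{remark}\label{R:count}
Let $W\subsetneq\PP^4$ be a closed subset. The points $(x,\ell)$ of the closed graph of $\Phi$ with $x\in W$ form a set of dimension at most $3$. A line lies in a $2$-dimensional family of planes, and the planes of $\PP^4$ form a family of dimension $6$. So, for general $K$, none of these points satisfies $\ell\subset K^{(q)}$.
\end{remark}

\begin{lemma}\label{L:post}
If $\varepsilon>0$, then $h^0\sI_X(2s-e-2)=0$. In particular $e\ge a-1$.
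\end{lemma}
\begin{proof}
Let $W\supset X$ be a hypersurface of degree $2s-e-2$. Since $\varepsilon>0$, Remark~\ref{R:count} gives a point $x\notin W\cup E$ with $\ell_x\subset K^{(q)}$. This means that $x\in K$ and $g_1(x)=g_2(x)=0$. By Lemma~\ref{L:CB} we get $x\in W$, a contradiction. The minors $m_{ij}$ vanish on $X$ and have degree $s+q$, so $s+q\ge2s-e-1$.
\end{proof}

The next proof uses a theorem of Shepherd-Barron \cite[Theorem 1]{SB}. Let $\mathscr V$ be a bundle of rank $2$ on a smooth projective surface, with $c_1^2>4c_2$. Then, for some $j\ge0$, the bundle ${F^j}^*\mathscr V$ has a saturated invertible subsheaf $\mathscr M$ such that $2c_1(\mathscr M)-c_1({F^j}^*\mathscr V)$ lies in the positive cone. Such a subsheaf is unique, and it is compatible with further Frobenius pull-backs and with blow-ups. The idea of studying a congruence of lines through the stability of its universal bundles is due to Dolgachev and Reider \cite{DR}. Step 3 below is a variant of Langer's proof of his restriction theorem \cite[Theorem 3.1]{La}.

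\begin{proposition}\label{P:small}
If $\varepsilon>0$, then $e\ge q/10$.
\end{proposition}
\begin{proof}
Suppose that $10e<q$. Since $1\le\varepsilon\le e$ and $a\le e+1$, we have
\begin{equation}\label{eq:num}
s>q>10,\qquad s-1<1.1\,q,\qquad e+1<s/5 .
\end{equation}

\emph{Step 1: on $\tilde R$ we have $D^2\ge q^2+q\varepsilon$.} On $\tilde R$ the bundle $\sS$ is contained in the trivial bundle $\sO^{\oplus4}$ corresponding to $H^{(q)}$. The quotient $\sQ$ has $c_2(\sQ)=D^2-q\varepsilon$. For a general point $y\in R$, the vector $y^{(q)}$ gives a section of $\sQ$, which vanishes at the points whose line passes through $y^{(q)}$.

There are finitely many such points. Otherwise the universal line over $\tilde R$, which is an irreducible threefold, would map onto $R^{(q)}$. But $\Phi(\tilde R)$ is a surface, because $\varepsilon>0$. So $R^{(q)}$ would contain a $2$-dimensional family of lines, and $R$ would be a plane.

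The vector $x^{(q)}$ maps to zero in $\sQ$, and in affine coordinates $y^{(q)}-x^{(q)}=(y-x)^{(q)}$. So our section has a zero of length at least $q^2$ at $y$, and $c_2(\sQ)\ge q^2$.

\emph{Step 2: a second point on $\ell_x$.} By Step 1,
\[
\eta:=\frac{q\varepsilon}{D^2}\le\frac{\varepsilon}{q+\varepsilon}<\frac1{11}.
\]
So Shepherd-Barron's theorem applies to $\sS$. We get $N=p^j$ and a saturated subsheaf $\sO(-NA)\subset{F^j}^*\sS$, where $A$ is a $\mathbb Q$-divisor and $D-2A$ lies in the positive cone. We have $A(D-A)\le c_2(\sS)=q\varepsilon$. Moreover $A$ is nef, since $\sO(NA)$ is globally generated outside a finite set.

Let $\rho=AD/D^2$, so that $0\le\rho<1/2$. By the Hodge index theorem $A^2\le\rho^2D^2$. Hence $\rho(1-\rho)\le\eta$, and so $\rho<0.102$. Write $A=\rho D+A'$ and $h=\rho'D+h'$, with $A'D=h'D=0$. Then $-A'^2\le\rho^2D^2$ and $-h'^2\le\rho'^2D^2$, so $A'h'\le\rho\rho'D^2$. Therefore
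\begin{equation}\label{eq:delta}
\delta:=hA\le2\rho\,hD=2\rho(qs+\varepsilon)<0.21\,qs .
\end{equation}

The subsheaf $\sO(-NA)$ amounts to a rational map $\Psi_H\colon R_H\dashrightarrow\PP^4$ with $\Psi_H(x)\in\ell_x^{(N)}$. We may carry out the construction over the algebraic closure of $k(\PD^4)$. By uniqueness the result is Galois invariant, so it is defined over a purely inseparable extension. After increasing $N$, which does not change $A$, we may thus assume that $\Psi_H(x)$ is a rational function of the pair $(x,H^{(q)})$.

\emph{Step 3: $\Psi_H(x)$ does not depend on $H$.} Fix a general line $\Lambda\subset\PP^4$. The points $x\notin E$ such that $\ell_x$ meets $\Lambda$ form a surface. Let $T$ be a smooth projective model of one of its components, mapping to $\PP^4$, on which $\Phi$ is a morphism. Since $\Lambda$ is not in the closure of the image of $\Phi$, we have two morphisms on $T$: the map $x\mapsto\ell_x\cap\Lambda$ to $\Lambda$, and the map $\pi\colon x\mapsto\langle\Lambda,\ell_x\rangle$ to the $\PP^2$ of planes through $\Lambda$. The second one is dominant, because $\varepsilon>0$. Let $J$ and $B$ be the pull-backs of their hyperplane classes. On $T$ we have
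\[
0\to\sO(-J)\to\sS\to\sO(-B)\to0,\qquad J^2=0 .
\]
The lines of this $\PP^2$ correspond to the hyperplanes $H^{(q)}\supset\Lambda$. Let $I\subset T\times\PD^2$ be the variety of pairs $(x,H^{(q)})$ with $\ell_x\subset H^{(q)}$. It is a $\PP^1$-bundle over $T$, and the hyperplane class $\xi$ of $\PD^2$ satisfies $\xi^2=B\xi-B^2$ and $\xi^3=0$.

The components of a general fibre of $I\to\PD^2$ are birational to components of the divisor $D_\Lambda\in|D|$ of $\tilde R$ formed by the points whose line meets $\Lambda$. The maps $\Phi$, $\pi$ and $\Psi_H$ have degrees $D^2$, $q\varepsilon$ and $NAD$ on $D_\Lambda$. For $\pi$ this holds because a fibre of $\pi|_{D_\Lambda}$ is the zero scheme of a section of $\sS^\vee$. The triples $(x,\Lambda,H)$ under consideration form an irreducible variety, so monodromy permutes the components of $D_\Lambda$ transitively. On each of them the three degrees are therefore in the proportion $1:\eta:N\rho$.

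On $I$ the map $(x,H^{(q)})\mapsto\Psi_H(x)$ defines a saturated subsheaf $\sO(-N(A_0+b\xi))$ of ${F^j}^*\sS$. Here $A_0$ is a $\mathbb Q$-divisor on $T$, and $Nb\ge0$ is the degree of the map on a general fibre of $I\to T$. Put $\Theta=D-2A_0$ and $\tau=DB>0$. By the proportion above, on $T$ we have
\[
B^2=\eta\tau,\qquad\Theta B=(1-2\rho)\tau,\qquad D^2-4c_2(\sS)=(J-B)^2=(3\eta-2)\tau .
\]
The inclusion of the subsheaf vanishes on a curve of $I$, possibly empty, whose class is a positive multiple of $(\Theta-2b\xi)^2-(D^2-4c_2(\sS))$. Intersecting with the nef classes $B$ and $\xi$, we obtain
\[
b^2B^2-b\,\Theta B\ge0,\qquad\Theta^2-4b\,\Theta B+(2-3\eta)\tau\ge0 .
\]
If $b>0$, the first inequality gives $b\ge\Theta B/B^2$. Also $\Theta^2\le(\Theta B)^2/B^2$ by the Hodge index theorem. So the second inequality gives
\[
3(1-2\rho)^2\le\eta(2-3\eta),
\]
which is false for $\rho<0.102$ and $\eta<1/11$. Hence $b=0$. This means that, for general $x$, the point $\Psi_H(x)$ is constant as $H^{(q)}$ moves in a general pencil of hyperplanes containing $\ell_x$, which proves the claim.

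We now have a rational map $\Psi\colon\PP^4\dashrightarrow\PP^4$ with $\Psi(x)\in\ell_x^{(N)}$, of degree $N\delta$ on the curve $R_H\cap K$. Extracting $p$-th roots as long as possible, we may assume that either $N=1$ or $d\Psi\ne0$.

Let $\tilde K\to K$ be a sequence of blow-ups, centred over $E$ and over the base locus of $\Psi$, which makes $\Phi$ and $\Psi$ morphisms. Write $NA$ also for the class of $\Psi^*\sO(1)$ on $\tilde K$. The forms $g_1,g_2$ induce sections of $\sO(L)$, which by Remark~\ref{R:count} have no common zero on the exceptional curves. So the strict transform $C$ of $R_H\cap K$, for general $H\supset K$, has class $L$. On $\tilde K$ we thus have
\[
h^2=1,\qquad hL=s,\qquad L^2=\varepsilon,\qquad AL=\delta .
\]

\emph{Step 4: $N=1$.} If $N>1$, then $d\Psi\neq0$ on the general plane $K$. The canonical connection of ${F^j}^*\sS$ then induces a nonzero linear map $\sO(-NA)\to\sO(NA-ND)\otimes\Omega_{\tilde K}$. So $\sO(N(D-2A))$ is a subsheaf of $\Omega_{\tilde K}$.

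Let $C^\nu$ be the normalization of $C$. By adjunction $\Omega_{\tilde K}|_{C^\nu}$ has degree at most $s(s-3)$. Its image in $\Omega_{C^\nu}$ has degree at most $s(s-3)$, and at least $-2s$ because $\Omega_K(2)$ is globally generated. Hence every invertible subsheaf of $\Omega_{\tilde K}|_{C^\nu}$ has degree at most $s(s-1)$. With \eqref{eq:delta} we get
\[
s(s-1)\ge N(qs+\varepsilon-2\delta)>1.16\,qs,
\]
against \eqref{eq:num}.

\emph{Step 5.} Represent $\Psi$ by forms of degree $n$ without common factor, so that $hA=n$ on $\tilde K$. We have $\Psi(x)\in\ell_x$, and the $m_{ij}$ have no common factor. So $\Psi\wedge x^{(q)}$ is a polynomial multiple of $f\wedge x^{(q)}$, and it vanishes on $X$.

The curve $\Psi(C)\subset H^{(q)}$ is not contained in $K^{(q)}$, for otherwise $\Psi(x)=x^{(q)}$ on $C$ and $\delta=qs$. If the forms defining $\Psi$ did not all vanish on $X$, then $\Psi$ would map the $d$ points of $Z$ into $K^{(q)}$. This would give $\delta\ge d>qs$. So they vanish on $X$, and Lemma~\ref{L:post} and \eqref{eq:num} give $n\ge2s-e-1>9s/5$.

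On $\tilde K$ the sheaf $\sO(-A)$ is a subbundle of $\sS$. So $A(D-A)=qs$, that is, $A^2=q(n-s)+\delta$. The classes $L-sh$ and $A-nh$ are orthogonal to $h$, and the Hodge index theorem gives
\[
(sn-\delta)^2\le(s^2-\varepsilon)(n^2-A^2)\le s^2\bigl(n^2-q(n-s)\bigr).
\]
Hence
\[
\delta\ge\frac{qs}2\Bigl(1-\frac sn\Bigr)>\frac29\,qs,
\]
which contradicts \eqref{eq:delta}.
\end{proof}

\section{Lifting theorems}

To exclude the value $s=q+1$ we use Severi's theorem, proved in arbitrary characteristic by Dale \cite{D}: an integral nondegenerate surface in $\PP^5$ whose secant variety is not $\PP^5$ is a cone or the Veronese surface. We can now prove the main result.

\begin{theorem}\label{T:main}
Let $X\subset\PP^4$ be an integral surface of degree $d$ with $h^0\sI_X(s)=0$. Let $\alpha$ be a sporadic zero of degree $s$ and order $m$, and put $q=m+1$. Then
\[
d\le s^2-s+2,
\]
unless $q=p^r$ with $r\ge1$ and $q+2\le s\le2q+1$. In that case:
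\begin{enumerate}
\item if $s=2q+1$, then $d\le s^2-q$, with equality if and only if $X$ has a resolution \eqref{eq:res};
\item if $s\le2q$, then $d\le s^2-\max\{s-q-1,\,q/10\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bounds in (1) and (2) are greater than $s^2-s+2$, and \eqref{eq:res} implies $d=s^2-q$ by a Chern class computation. So we may assume \eqref{eq:hyp}. By Theorem~\ref{T:struct}, $q=m+1$ is the power of $p$ used in the previous sections, and $q<s$. By Proposition~\ref{P:large} we have $s\le2q+1$.

Suppose that $s=q+1$. Then $x_0,\dots,x_4,\lambda$ embed $X$ as a nondegenerate surface $X'\subset\PP^5$, which projects isomorphically onto $X$ from a point outside $X'$. This point lies on no secant line and in no Zariski tangent space of $X'$. So it is not in the secant variety, and $X'$ is not a cone. By Severi's theorem $d=4$, whereas $s\ge3$ and $d\ge9$. Hence $s\ge q+2$.

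If $q=1$, then $s=3$, and Proposition~\ref{P:large} gives $e\ge1$, against $e\le s-3$. So $r\ge1$. Now (1) follows from Proposition~\ref{P:large}. Statement (2) follows from Proposition~\ref{P:ruled} if $\varepsilon=0$, and from Lemma~\ref{L:post} and Proposition~\ref{P:small} if $\varepsilon>0$.
\end{proof}

\begin{corollary}\label{C:unif}
Let $s\ge3$ and $h^0\sI_Y(s)\ne0$. If $d>s^2-(s-1)/11$, then $h^0\sI_X(s)\ne0$.
\end{corollary}
\begin{proof}
Suppose that $h^0\sI_X(s)=0$ and put $e=s^2-d$. By Theorem~\ref{T:main}, either $e\ge s-2$, or $e\ge(s-1)/2$, or $s-1=q+(s-q-1)\le10e+e$. In each case $11e\ge s-1$.
\end{proof}

\begin{corollary}\label{C:exact}
Let $r\ge0$ and $2p^r+1\le s\le p^{r+1}+1$. The largest degree of an integral surface $X\subset\PP^4$ with $h^0\sI_Y(s)\neq0$ and $h^0\sI_X(s)=0$ is $s^2-p^r$ if $s=2p^r+1$, and $s^2-s+2$ otherwise.
\end{corollary}
\begin{proof}
No power $q$ of $p$ satisfies $q+2\le s\le2q$, and $s=2q+1$ forces $q=p^r$. So the upper bounds follow from Theorem~\ref{T:main}. They are attained in Example~\ref{ex}, with $q=p^r$ and $q=1$ respectively.
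\end{proof}

The following construction is taken from \cite[Example 1]{B}. We include a proof of integrality, since in characteristic $p$ global generation alone does not make a general degeneracy locus reduced.

\begin{example}\label{ex}
Let $q=p^r$, with $r\ge0$, and let $s\ge2q+1$. Every nonzero linear combination of $x_0\wedge x_1+x_2\wedge x_3$ and $x_1\wedge x_2+x_3\wedge x_4$ has rank $4$. So these two sections of $\Omega_{\PP^4}(2)$ are dependent only along a curve. Their Frobenius pull-backs give a map $\sO(-q)^{\oplus2}\to\sG$ whose cokernel $\sE$ is locally free of rank $2$ on the complement $U$ of a curve.

Since $\sG(s-q-1)$ is globally generated, the sections of $\sG(s-q)$ generate the $1$-jets of $\sE(s-q)$ at every point of $U$, and they take arbitrary values at any two distinct points of $U$. By the first property, the zero scheme in $U$ of a general section is smooth of codimension $2$. By the second, the triples formed by a section and two distinct zeros of it in $U$ form an irreducible variety. So the zero scheme has at most one component.

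The degeneracy scheme $X$ of the three sections of twists of $\sG$ therefore has codimension at least $2$, and we get an exact sequence
\[
0\to\sO(-q)^{\oplus2}\oplus\sO(q-s)\to\sG\to\sI_X(s)\to0 .
\]
So $X$ is a Cohen--Macaulay surface of degree $s^2-qs+2q^2$, and it is integral because $X\cap U$ is. We have $h^0\sI_X(s)=h^0\sG=0$ and $h^0\sI_Y(s)=h^0\sG|_H=1$. The module $H^1_*\sI_X$ is $k[x_0,\dots,x_4]/(x_0^q,\dots,x_4^q)$, with its generator in degree $s-q$. The sporadic zero is $H^{q-1}$ and has order $q-1$. In particular:
\begin{enumerate}
\item for $q=1$ and any $s\ge3$ we get $d=s^2-s+2$;
\item for $s=2q+1$ we get $d=s^2-q=s^2-(s-1)/2$.
\end{enumerate}
\end{example}

\begin{remark}\label{R:nonred}
For $s=2q$ the same sequence defines a scheme of degree $s^2$, which is offered in \cite[Example~1]{B} to show that the bound $s^2$ is sharp. However, every section of $\sG(q)$ is the Frobenius pull-back of a section of $\Omega_{\PP^4}(2)$. So this scheme is the inverse image of a surface under $F^r$, and for $r\ge1$ it is nowhere reduced. By Corollary~\ref{C:unif}, there is no integral example of degree $s^2$ with $s\ge3$.
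\end{remark}

\end{document}
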